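\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\corr}[1]{\langle {#1} \rangle}
\newcommand{\bT}{{\bf T}}
\newcommand{\bd}{{\bf d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A Convergent Formula for $N$-Point Functions]
{A Convergent Formula for the Bosonic $N$-Point Functions of Topological 2D Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every correlator of topological 2D gravity is expressed as a geometrically convergent series of elementary integrals over three rays.
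Zhou's sum over $n$-cycles is thereby replaced by a formula in which the $n$ insertions enter as a product.
This yields the large genus expansion to all orders uniformly in $n$.
It also proves the nesting conjecture of Guo, Yang and Zagier for $g\geq 14$, that is, in all the genera that they did not check by computer.
\end{abstract}

\maketitle

\section{Introduction}

The Witten-Kontsevich tau-function $Z_{WK}=e^F$ \cite{Witten, Kontsevich} generates the numbers
$\corr{\tau_{d_1}\cdots\tau_{d_n}}_g=\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}$.
We use the variables $T_{2d+1}=t_d/(2d+1)!!$.
For $\bd=(d_1,\dots,d_n)$ put $\mu_i=2d_i+1$ and
$$
U(\bd)=\frac{\pd^nF}{\pd T_{\mu_1}\cdots\pd T_{\mu_n}}\biggr|_{\bT=0}
=\prod_{i=1}^n\mu_i!!\cdot\corr{\tau_{d_1}\cdots\tau_{d_n}}_g .
$$
The genus is determined by $X:=\frac13\sum_i\mu_i=2g-2+n$.
Zhou \cite[Theorems 5.3 and 6.1]{Zhou} expressed the bosonic $n$-point functions through the fermionic two-point function $\hat A$:
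\begin{equation}\label{eqn:Zhou}
\sum_{\bd}U(\bd)\prod_{i=1}^n\xi_i^{-\mu_i-1}
=(-1)^{n-1}\sum_{\text{$n$-cycles $\sigma$}}\prod_{i=1}^n\hat A(\xi_i,\xi_{\sigma(i)})
-\frac{\delta_{n,2}}{(\xi_1-\xi_2)^2}.
\end{equation}
Here $\hat A$ is built from two divergent Airy series.
Matrix versions are in \cite{BE, BDY}, a BKP version is in \cite{WY}, and the converse for KP tau-functions is discussed in \cite{ABDKS, YangZhou}.
Integral formulas for the Laplace transformed $n$-point functions are given in \cite{Okounkov, Buryak, Xu}.

The right-hand side of \eqref{eqn:Zhou} has $(n-1)!$ terms, with poles on the diagonals that cancel only in the sum.
This makes it hard to use when $n$ is unbounded.
It has led to the complete large genus expansion for \emph{fixed} $n$, due to Eynard, Garcia-Failde, Giacchetto, Gregori and Lewa\'nski \cite{EGGGL}, after work of Aggarwal \cite{Aggarwal} and Guo and Yang \cite{GY}.
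For \emph{unbounded} $n$ the best result we know is the leading term, which Guo, Yang and Zagier \cite{GYZ} obtained from the Virasoro constraints.

Our main result is an exact formula without this defect.
Let $\cC$ be the union of the rays $\arg z=0,\pm2\pi/3$, oriented outwards, and let
$$
d\rho(z)=\frac1{2\pi}e^{-2z^3/3}\,dz .
$$
Then for all $n\geq1$ and all $d_1,\dots,d_n\geq0$ (Theorem \ref{thm:Main}),
\begin{equation}\label{eqn:Main}
U(\bd)=\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k}\int_{\cC^k}
\prod_{i=1}^n\Bigl(2\sum_{j=1}^kz_j^{\mu_i}\Bigr)\prod_{j=1}^k\frac{d\rho(z_j)}{z_j+z_{j+1}},
\end{equation}
where $z_{k+1}=z_1$.
The integrals converge absolutely and the series converges geometrically.
No Airy series appears, no coefficient has to be extracted, and the measures depend on neither $g$ nor $n$.
Summing over the variables that carry no insertion gives back a finite sum over cycles, whose kernel now contains Airy functions in place of their asymptotic series (Theorem \ref{thm:Necklace}).

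We give two applications. Following \cite{GYZ}, put
$$
C(\bd)=\frac{2^{2g}\,U(\bd)}{3^X\,\Gamma(X)},
$$
and call $\bd$ primitive if all $d_i\geq2$.
The term $k=1$ of \eqref{eqn:Main} contributes exactly $1/\pi$ to $C(\bd)$.
Let $p_d$ be the multiplicity of $d$ in $\bd$.
We show that there are polynomials $P_k$ such that, for every $N\geq 0$,
$$
C(\bd)=\frac1\pi\sum_{k=0}^{3N}\frac{P_k(p_2,p_3,\dots)}{X^k}+O(g^{-N-1})
$$
uniformly in $n$ and in primitive $\bd$ (Theorem \ref{thm:Uniform}).
The case $N=0$ is \cite[Theorem 1]{GYZ}, and the case of fixed $n$ is in \cite{EGGGL}.

Secondly, the nesting conjecture \cite[Conjecture 1]{GYZ} states that
\begin{equation}\label{eqn:Nesting}
C(3g-2)\leq C(\bd)\leq C(\underbrace{2,\dots,2}_{3g-3})
\end{equation}
whenever $g\geq2$ and all $d_i\geq1$.
Its authors proved the lower bound and checked the upper bound by computer for $g\leq13$.
We prove the upper bound for all $g\geq14$ (Corollary \ref{cor:Nesting}).
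The analogous conjecture for the Br\'ezin-Gross-Witten numbers was recently proved by Yang and Zhang \cite{YangZhang} through a concavity property, which the numbers $C(\bd)$ do not have, since $C(4,4)<C(3,5)$ by \cite{GYZ}.

Several ingredients are classical.
Formula \eqref{eqn:Main} is the expansion of a regularized Fredholm determinant with a kernel of the form $f(z)f(z')/(z+z')$.
Such determinants are familiar from inverse scattering, Painlev\'e equations and $O(-2)$ matrix models \cite{Dyson, MTW, TW, Kostov}, and their resolvents are computed as in \cite{IIKS}.
Iterating the dispersion relation of the Airy function is the idea of hyperasymptotics \cite{BH}.
The term $k=1$ is the leading term found in \cite{Aggarwal, EGGGL}.
What is new, as far as we know, is that $Z_{WK}$ is exactly such a determinant, with an elementary weight and a convergent expansion.
Our input about $Z_{WK}$ is the explicit fermionic two-point function from \cite{Zhou}.

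Section 2 treats general KP tau-functions, and Section 3 proves \eqref{eqn:Main}.
Section 4 contains the resummation and the estimates that are uniform in $n$.
The applications occupy Sections 5 and 6.

\section{Bosonic $N$-Point Functions in Terms of a Cauchy Kernel}

In this Section $\tau$ is a KP tau-function with $\tau(0)=1$.

\subsection{Hook coefficients}

Expand $\tau=\sum_\lambda c_\lambda s_\lambda(\bT)$ in Schur functions, and let $c_{m,m'}$ be the coefficient of the hook $(m|m')$.
Up to sign these are the affine coordinates of $\tau$.
For $\lambda=(m_1,\dots,m_l|m_1',\dots,m_l')$ one has $c_\lambda=\det(c_{m_i,m_j'})$ by \cite[\S3]{Zhou}, and $s_\lambda=\det(s_{(m_i|m_j')})$ by Giambelli's formula.
Let $\mathsf C=(c_{m,m'})$ and $\mathsf S=(s_{(m|m')})$.
The Cauchy-Binet formula gives $\tau=\det(1+\mathsf S\mathsf C^t)$, so
\begin{equation}\label{eqn:LogDet}
\log\tau=\sum_{l\geq1}\frac{(-1)^{l-1}}{l}\Tr(\mathsf S\mathsf C^t)^l .
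\end{equation}
Each weighted homogeneous component of this sum is finite.
With $\theta(z)=\sum_kT_kz^k$, the hook Schur functions have the generating series \cite[I.3]{Macdonald}
$$
H(z,w):=\sum_{m,m'\geq0}s_{(m|m')}z^mw^{m'}=\frac{e^{\theta(z)-\theta(-w)}-1}{z+w}.
$$

\subsection{Cycles of integration variables}

Let $\rho$ be a complex measure on a set $\Omega$ of pairs $(z,w)\in\mathbb C^2$, where $z+w'\neq0$ for all $(z,w),(z',w')\in\Omega$.
For $j\geq0$ put
$$
c^{(j)}_{m,m'}=\int_{\Omega^{j+1}}\frac{w_0^{m'}z_j^m}{\prod_{i=1}^j(z_{i-1}+w_i)}\prod_{i=0}^jd\rho(z_i,w_i).
$$

\begin{prop}\label{prop:KP}
Suppose that these integrals converge absolutely, and that $c_{m,m'}=\sum_j(-1)^jc^{(j)}_{m,m'}$ with absolutely convergent series.
Then for all positive integers $n,\mu_1,\dots,\mu_n$,
$$
\frac{\pd^n\log\tau}{\pd T_{\mu_1}\cdots\pd T_{\mu_n}}\biggr|_{\bT=0}
=\sum_{k\geq1}\frac{(-1)^{k-1}}k\int_{\Omega^k}\prod_{i=1}^n\sum_{j=1}^k\bigl(z_j^{\mu_i}-(-w_j)^{\mu_i}\bigr)
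\prod_{j=1}^k\frac{d\rho(z_j,w_j)}{z_j+w_{j+1}},
$$
where $w_{k+1}=w_1$. The integrals and the series converge absolutely.
If each $c^{(j)}_{m,m'}$ is $O(2^{-j})$, then the $k$-th term is $O(k^{n-1}2^{-k})$.
\end{prop}

\begin{proof}
The $k$-th integrand is the derivative at $\bT=0$ of
$$
\prod_{j=1}^k\frac{e^{\theta(z_j)-\theta(-w_j)}}{z_j+w_{j+1}}
=\prod_{j=1}^k\Bigl(\frac1{z_j+w_{j+1}}+H(z_j,w_{j+1})\Bigr).
$$
Expand the product on the right.
Since $H$ vanishes at $\bT=0$, only terms with $l$ factors $H$, where $1\leq l\leq n$, survive the differentiation.
The Taylor coefficients of $H$ in $\bT$ are polynomials.
So these factors cut the cycle into $l$ chains, and the integral becomes a finite sum of products of the absolutely convergent integrals $c^{(j)}_{m,m'}$.

A choice of $l$ edges of the cycle, one of them distinguished, amounts to a position among $k$ and a sequence $j_1+\cdots+j_l=k-l$ of chain lengths.
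Writing $\mathsf C_j=(-1)^j(c^{(j)}_{m,m'})$, the $k$-th term is therefore the derivative of
$$
\sum_{l=1}^n\frac{(-1)^{l-1}}l\sum_{j_1+\cdots+j_l=k-l}\Tr\bigl(\mathsf S\mathsf C_{j_1}^t\cdots\mathsf S\mathsf C_{j_l}^t\bigr).
$$
Only finitely many matrix entries contribute, independently of $k$.
This gives the convergence statements, and summing over $k$ gives \eqref{eqn:LogDet}.
\end{proof}

\section{Emergence of Three Rays in Topological 2D Gravity}

We now verify the hypotheses of Proposition \ref{prop:KP} for $Z_{WK}$, with $w=z\in\cC$ and the measure $\rho$ of the Introduction.

\subsection{The hook coefficients of the Witten-Kontsevich tau-function}

Let $(x)_j=x(x+1)\cdots(x+j-1)$, and write the two Airy series as
$$
a(u)=\sum_{j\geq0}\frac{(\frac16)_j(\frac56)_j}{j!}\Bigl(\frac{3u^3}2\Bigr)^j,\qquad
b(u)=\sum_{j\geq0}\frac{(-\frac16)_j(\frac76)_j}{j!}\Bigl(\frac{3u^3}2\Bigr)^j .
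$$
Let $[u]=(u,u^2/2,u^3/3,\dots)$. By \cite[\S6.9]{Zhou}, see also \cite{Okounkov, BaloghYang},
$$
Z_{WK}([u]+[v])=\frac{u\,a(u)b(v)-v\,b(u)a(v)}{u-v}.
$$
As $Z_{WK}$ depends only on the odd times, we may evaluate it at $[u]-[-v]$ instead.
There $s_{(m|m')}=(u+v)u^mv^{m'}$, and the other nonconstant Schur functions vanish. Hence
$$
(u^2-v^2)\sum_{m,m'}c_{m,m'}u^mv^{m'}=u\,a(u)b(v)-v\,b(u)a(v)-u+v .
$$
Comparing coefficients, we get
\begin{gather}
a(u)=1+\sum_mc_{m,0}u^{m+1},\qquad b(u)=1-\sum_mc_{m,1}u^{m+2},\label{eqn:Initial}\\
c_{m,m'+2}-c_{m+2,m'}=c_{m,1}c_{m',0}-c_{m,0}c_{m',1}.\label{eqn:Recursion}
\end{gather}
These equations determine all $c_{m,m'}$ by induction on $m'$.

\subsection{Airy functions as solutions of an integral equation}

On $(0,\infty)$ put
$$
d\omega(s)=\frac{e^{-s}ds}{2\pi},\qquad (Lf)(s)=\int_0^\infty\frac{f(\sigma)}{s+\sigma}\,d\omega(\sigma).
$$
By Hilbert's inequality $L$ is a self-adjoint operator of norm at most $1/2$ on $L^2(\omega)$.

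Let $\cH\subset L^2(\omega)$ consist of the measurable $f$ with $|f(s)|\leq A(s^{-1/4}+s^M)$ for some $A,M\geq0$.
Since $s+\sigma\geq s^{1/4}\sigma^{3/4}$, the operator $L$ maps $\cH$ into the subspace on which the norm $\sup s^{1/4}|f(s)|$ is finite.
On this subspace it has norm at most $1/\sqrt2$, because $\int_0^\infty\sigma^{-1/4}(s+\sigma)^{-1}d\sigma=\sqrt2\pi s^{-1/4}$.
So $1\pm L$ are invertible on $\cH$, with inverses given by the Neumann series.

For $\alpha=\pm1/6$ define
\begin{equation}\label{eqn:Phi}
\vp_\pm(s)=\frac1{\Gamma(1-\alpha)}\int_0^\infty e^{-u}u^{-\alpha}\Bigl(1+\frac us\Bigr)^{-\alpha}du .
\end{equation}
These functions equal $\sqrt{s/\pi}\,e^{s/2}K_{1/2-\alpha}(s/2)$, so they are $\mathrm{Ai}$ and $\mathrm{Ai}'$ up to elementary factors and a change of variable.
Clearly $0<\vp_+\leq1\leq\vp_-$, and $\vp_-$ is decreasing.
Jensen's inequality gives
\begin{equation}\label{eqn:PhiBound}
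\vp_-(s)^2\leq\Bigl(1+\frac7{6s}\Bigr)^{1/3}\leq1+\frac7{18s}.
\end{equation}
In particular $\vp_\pm\in\cH$.
The next Lemma is classical; we include the short proof.

\begin{lem}\label{lem:Dispersion}
One has $(1\pm L)\vp_\pm=1$, and for $j\geq1$,
$$
\int_0^\infty s^{j-1}\vp_\pm(s)\,d\omega(s)=\pm\frac{(\alpha)_j(1-\alpha)_j}{j!}.
$$
\end{lem}

\begin{proof}
We use
$$
\Bigl(1+\frac us\Bigr)^{-\alpha}=1-\frac{\sin\pi\alpha}\pi\int_0^u\Bigl(\frac\sigma{u-\sigma}\Bigr)^\alpha\frac{d\sigma}{s+\sigma}.
$$
For $s>u$ this follows by expanding in $1/s$, and for all $s>0$ by analytic continuation.
Insert it into \eqref{eqn:Phi}, interchange the integrals and put $u=\sigma+v$.
The integral over $v$ is $e^{-\sigma}\vp_\pm(\sigma)$, and $\sin\pi\alpha=\pm1/2$.
This proves the first claim.

Next, the substitution $(s,u)=(rx,r(1-x))$ gives
$$\int_0^\infty s^{j-1}\vp_\pm(s)e^{-s}ds=\frac{\Gamma(j+\alpha)\Gamma(j+1-\alpha)}{j!}.$$
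The second claim follows since $\Gamma(\alpha)\Gamma(1-\alpha)=\pm2\pi$.
\end{proof}

\subsection{The Cauchy operator on three rays}

On $\cC$ the variable $s=2z^3/3$ is positive, and $|z+z'|\geq(|z|+|z'|)/2$.
Let $\cV$ be the space of functions $f_0(s)+zf_1(s)+z^2f_2(s)$ with $f_\eps\in\cH$.
It is stable under multiplication by $z$. Define
$$
(\mathsf Kf)(z)=\int_\cC\frac{f(z')}{z+z'}\,d\rho(z').
$$
We have
\begin{equation}\label{eqn:Sectors}
\frac1{z+z'}=\sum_{\eps=0}^2(-1)^\eps\frac{z^{2-\eps}z'^{\,\eps}}{z^3+z'^{\,3}}.
\end{equation}
For $f\in\cH$ and $p\geq0$, adding the contributions of the three rays gives
\begin{equation}\label{eqn:Rays}
\int_\cC z^pf(s)\,d\rho=\begin{cases}(3/2)^j\int_0^\infty s^{j-1}f\,d\omega,&\text{if } p=3j-1,\\0,&\text{if } p\not\equiv2\pmod3.\end{cases}
\end{equation}
It follows that
\begin{equation}\label{eqn:KL}
\mathsf K(z^\eps f)=(-1)^\eps z^\eps\,Lf,\qquad\eps=0,1,2.
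\end{equation}
Thus $Q=(1+\mathsf K)^{-1}=\sum_j(-\mathsf K)^j$ exists on $\cV$.
By Lemma \ref{lem:Dispersion}, $Q1=\vp_+$ and $Qz=z\vp_-$.

\subsection{The formula for the bosonic $N$-point functions}

\begin{thm}\label{thm:Main}
Formula \eqref{eqn:Main} holds for all $n\geq1$ and $d_1,\dots,d_n\geq0$.
Its integrals converge absolutely, and for fixed $\bd$ its $k$-th term is $O(k^{n-1}2^{-k})$.
Equivalently, the left-hand side of \eqref{eqn:Zhou} equals
$$
\sum_{k=1}^\infty\frac{(-1)^{k-1}}k\int_{\cC^k}\prod_{i=1}^n\Bigl(\sum_{j=1}^k\frac{2z_j}{\xi_i^2-z_j^2}\Bigr)\prod_{j=1}^k\frac{d\rho(z_j)}{z_j+z_{j+1}},
$$
where the integrand is expanded in the $\xi_i^{-1}$.
\end{thm}

\begin{proof}
In the notation of Section 2, $c^{(j)}_{m,m'}=\int_\cC z^m\,\mathsf K^jz^{m'}d\rho$, which is symmetric in $m$ and $m'$.
The multiple integral converges absolutely, because the kernel $e^{-2x'^3/3}/(x+x')$ on $(0,\infty)$ preserves the class of functions bounded by some $A(x^{-1/2}+x^M)$.
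By \eqref{eqn:Rays} and \eqref{eqn:KL} it is, up to sign, a fixed multiple of $\int s^pL^js^q\,d\omega$ for some $p,q\geq0$.
Hence it is $O(2^{-j})$, and
$$
\tilde c_{m,m'}:=\sum_j(-1)^jc^{(j)}_{m,m'}=\int_\cC z^m\,Qz^{m'}d\rho .
$$
By Proposition \ref{prop:KP} it remains to show that $\tilde c=c$.

We have $\tilde c_{m,0}=\int z^m\vp_+d\rho$ and $\tilde c_{m,1}=\int z^{m+1}\vp_-d\rho$.
So \eqref{eqn:Rays} and Lemma \ref{lem:Dispersion} show that $\tilde c$ satisfies \eqref{eqn:Initial}.
On $\cV$ we have
$$
(z^2\mathsf K-\mathsf Kz^2)f=z\int_\cC f\,d\rho-\int_\cC zf\,d\rho,\qquad
Qz^2-z^2Q=Q(z^2\mathsf K-\mathsf Kz^2)Q .
$$
Apply the second identity to $z^{m'}$, multiply by $z^m$ and integrate.
The result is \eqref{eqn:Recursion} for $\tilde c$. Therefore $\tilde c=c$.
\end{proof}

For example, when $n=1$ the first two terms of \eqref{eqn:Main} give
$$
C(3g-2)=\frac1\pi-\frac3{2\pi^2g}+\cdots .
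$$
For $g=1$ and $g=2$ they add up to $0.1663\dots$ and $0.2423\dots$.
The exact values are $1/6=0.1666\dots$ and $35/144=0.2430\dots$.

\section{Resummation in Terms of the Airy Kernel}

From now on all $d_i\geq1$, so that all $\mu_i\geq3$.
We call $\mu_i$ the weight of the label $i$, and write $\mu(I)=\sum_{i\in I}\mu_i$.

\subsection{The resolvent kernels}

Let $L_j(s,s')$ be the kernel of $L^j$ with respect to $\omega$, and put
$$
r_\pm(s,s')=\sum_{j\geq1}(\mp1)^{j-1}L_j(s,s').
$$
These are the kernels of $L(1\pm L)^{-1}$.
They are symmetric, and they are continuous because $L_j(s,s')\leq2^{-(j-1)/2}s^{-1/4}s'^{\,-3/4}$.

\begin{lem}\label{lem:Kernels}
One has
\begin{gather}
s\,r_+(s,s')+s'\,r_-(s,s')=\vp_-(s)\vp_+(s'),\label{eqn:RankOne}\\
r_+(s,s')=\frac{s\,\vp_-(s)\vp_+(s')-s'\vp_+(s)\vp_-(s')}{s^2-s'^{\,2}},\label{eqn:AiryKernel}
\end{gather}
and the inequalities $0\leq r_+\leq r_-$, $\;r_++r_-\geq2/(s+s')$ and
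\begin{equation}\label{eqn:KernelBound}
\frac{\vp_-(s)\vp_+(s')}{s+s'}\leq r_-(s,s')\leq\frac{\vp_-(s)\vp_-(s')}{s+s'}.
\end{equation}
\end{lem}

\begin{proof}
The kernel $L_j$ is an integral over paths $s=\sigma_0,\sigma_1,\dots,\sigma_j=s'$.
Multiplying its integrand by $\sigma_i+\sigma_{i+1}$ turns it into $(L^i1)(s)\,(L^{j-1-i}1)(s')$.
Now
$$
s+s'\leq\sum_{i=0}^{j-1}(\sigma_i+\sigma_{i+1}),\qquad
s+(-1)^{j-1}s'=\sum_{i=0}^{j-1}(-1)^i(\sigma_i+\sigma_{i+1}).
$$
Sum over $j$ and use $\vp_\pm=\sum_i(\mp L)^i1$.
The first relation gives the upper bound in \eqref{eqn:KernelBound}.
The second gives \eqref{eqn:RankOne} with $s$ and $s'$ interchanged.
Solving the two versions of \eqref{eqn:RankOne} gives \eqref{eqn:AiryKernel}.

By \eqref{eqn:Phi}, $s^{1/6}\vp_-$ increases and $s^{-1/6}\vp_+$ decreases.
So $s\vp_-/\vp_+$ increases, and $r_+\geq0$.
The series give $r_+\leq r_-$ and $r_++r_-\geq2L_1$.
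The lower bound in \eqref{eqn:KernelBound} then follows from \eqref{eqn:RankOne}.
\end{proof}

\subsection{A finite sum over necklaces}

A \emph{necklace} is a partition of $\{1,\dots,n\}$ into cyclically ordered nonempty blocks $I_1,\dots,I_k$, together with \emph{states} $\eps_j\in\{0,1,2\}$ such that
$$\eps_{j+1}\equiv\eps_j+\mu(I_j)\pmod3.$$
Indices are taken modulo $k$, and we say that $I_j$ is entered in state $\eps_j$.
Each cyclically ordered partition carries three necklaces.
The \emph{exponent} of $I_j$ is
$$
e_j=\frac{\mu(I_j)+\eps_j-\eps_{j+1}}3=\Bigl\lfloor\frac{\mu(I_j)+\eps_j}3\Bigr\rfloor\geq|I_j|,
$$
and $\sum_je_j=X$.
Put $R_0=R_2=r_+$ and $R_1=-r_-$. The \emph{value} of the necklace is
$$
v=(-1)^{k-1}\frac4{\Gamma(X)}\int_{(0,\infty)^k}\prod_{j=1}^ks_j^{e_j}R_{\eps_j}(s_{j-1},s_j)\,d\omega(s_j).
$$
By \eqref{eqn:PhiBound}, \eqref{eqn:KernelBound} and $s+s'\geq2\sqrt{ss'}$, this integral converges even when every $R_{\eps}$ is replaced by $r_-$.

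\begin{thm}\label{thm:Necklace}
$C(\bd)$ is the sum of the values of all necklaces.
\end{thm}

\begin{proof}
Note that $C(\bd)=4\cdot2^{-n}(2/3)^XU(\bd)/\Gamma(X)$.
Expand the product over $i$ in the $k$-th term of \eqref{eqn:Main} as a sum over maps $\{1,\dots,n\}\to\mathbb Z/k$.
Let $m_j$ be the total weight sent to $j$.
Apply \eqref{eqn:Sectors} to each factor $1/(z_{j-1}+z_j)$, with summation index $\eps_j$, and add up the three rays at fixed radii.
The variable $z_j$ occurs in the numerator with the power $\eps_j+m_j+2-\eps_{j+1}$.
So only the terms with $\eps_{j+1}\equiv\eps_j+m_j$ survive, and each of them equals
$$
\Bigl(\frac32\Bigr)^X\int\prod_{j=1}^k\frac{(-1)^{\eps_j}s_j^{(m_j+\eps_j-\eps_{j+1})/3}}{s_{j-1}+s_j}\,d\omega(s_j).
$$

The group $\mathbb Z/k$ acts freely on the maps, and passing to orbits removes the factor $1/k$.
An orbit is a cyclically ordered partition together with the lengths of the gaps between consecutive blocks.
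The state is constant along a gap.
Distribute the sign $(-1)^{k-1}$, keeping $(-1)^{k'-1}$ for an orbit with $k'$ blocks.
Then a gap of $j$ edges in state $\eps$ contributes $(-1)^{j-1}(-1)^{j\eps}L_j$, whose sum over $j\geq1$ is $R_\eps$.
The rearrangement is justified by the convergence noted above.
\end{proof}

\subsection{Estimates uniform in $n$}

In the rest of the paper $g\geq14$, and $h=2g-2=X-n\geq26$.
Put
$$
G(x)=\int_0^\infty s^{x-1}\vp_-(s)^2e^{-s}ds .
$$
The ratio $G(x)/\Gamma(x)$ decreases, because $\vp_-$ does.
By \eqref{eqn:PhiBound} and Jensen's inequality, $G(x)\leq\Gamma(x-\frac13)(x+\frac56)^{1/3}$.
This gives $G(1)<1.66$ and $G(3/2)<1.24$.
Hence for integers $e\geq1$,
\begin{equation}\label{eqn:G}
G(e)\leq1.66\,(e-1)!,\quad G(e+\tfrac12)\leq1.24\,e!,\quad G(e+1)\leq\Bigl(1+\frac7{18e}\Bigr)e!,
\end{equation}
where the last bound is from \eqref{eqn:PhiBound}.
We note that $1.24^2<1.66$ and $1.66/4\pi<2/15$.

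The \emph{excess} of a block is $f_j=e_j-|I_j|\geq0$, and $\sum_jf_j=h$.
With $l_j=|I_j|$, Vandermonde's identity for multinomial coefficients gives
\begin{equation}\label{eqn:Multinomial}
\frac{\prod e_j!}{(\sum e_j)!}\leq\frac{\prod l_j!}{(\sum l_j)!}\cdot\frac{\prod f_j!}{(\sum f_j)!}
\end{equation}
for any collection of blocks.
A necklace is \emph{balanced} if all $f_j\leq h/2$.
Otherwise it has exactly one block of excess greater than $h/2$, which we call \emph{dominant}.

\begin{lem}\label{lem:Balanced}
The sum of $\pi^2|v|$ over the balanced necklaces is at most
$$26\,\frac Xn\,(1.0102)^n\binom h{h/2}^{-1}.$$
\end{lem}

\begin{proof}
Use \eqref{eqn:KernelBound} and $s+s'\geq2\sqrt{ss'}$ on every edge.
Since all $f_j\leq h/2$, we have $\prod f_j!\leq(h/2)!^2$.
So \eqref{eqn:G} and \eqref{eqn:Multinomial} give
$$
\pi^2|v|\leq\frac{4\pi^2}{\Gamma(X)}\prod_j\frac{G(e_j)}{4\pi}
\leq4\pi^2X\binom h{h/2}^{-1}\frac{\prod l_j!}{n!}\prod_j\frac2{15\,l_j}.
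$$
A balanced necklace has $k\geq2$ blocks.
The sum is therefore at most $12\pi^2X\binom h{h/2}^{-1}z_n$, where $z_n$ is the coefficient of $x^n$ in $\sum_{k\geq2}\gamma(x)^k/k$ and $\gamma(x)=-\frac2{15}\log(1-x)$.

By differentiation, $nz_n$ is the coefficient of $x^n$ in $\frac2{15}\cdot\frac x{1-x}\cdot\frac\gamma{1-\gamma}$.
Thus $nz_n\leq\frac2{15}x^{-n}\gamma(x)/(1-\gamma(x))$ whenever $0<\gamma(x)<1$.
Taking $x=0.99$ gives $nz_n\leq0.213\,(1.0102)^n$.
\end{proof}

Now consider a necklace with a dominant block and at least one other block.
Let $S$ be the complement of the dominant block, $q=|S|$, and $\eps$ the state in which the first block of $S$ is entered.
The blocks of $S$ have total exponent and total excess
$$
E=\Bigl\lfloor\frac{\mu(S)+\eps}3\Bigr\rfloor,\qquad J=E-q\leq\frac h2-1 .
$$
Put $\beta(E)=E!\,\Gamma(X-E-1)/\Gamma(X)$.

\begin{lem}\label{lem:Dominant}
Fix $S$ and $\eps$.
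The necklace in which $S$ is a single block has $\pi^2|v|\leq1.03\,(1+\frac7{18E})\beta(E)$.
For the other necklaces with these data, the sum of $\pi^2|v|$ is at most $1.03\,\bigl((\frac{17}{15})^{q-1}-1\bigr)\beta(E)$.
In particular, the total is at most $1.03\,(\frac{17}{15})^q\beta(E)$ if $E\geq3$, and at most twice this if $E\leq2$.
\end{lem}

\begin{proof}
Apply \eqref{eqn:KernelBound}, and let $s$ be the variable of the dominant block.
Bound $1/(s+s')$ by $1/s$ on the two edges at this block, and use $s+s'\geq2\sqrt{ss'}$ on the other edges.
The integral over $s$ is $G(X-E-1)$.
As $X-E\geq15$, this is at most $1.03\,\Gamma(X-E-1)$.

Let $S$ consist of $p$ blocks with exponents $e_1,\dots,e_p$.
Then $\pi^2|v|$ is at most $1.03\,\beta(E)/E!$ times $G(E+1)$ if $p=1$, and times
$$
\frac{G(e_1+\frac12)\,G(e_2)\cdots G(e_{p-1})\,G(e_p+\frac12)}{(4\pi)^{p-1}}\leq\Bigl(\frac2{15}\Bigr)^{p-1}\prod_je_j!
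$$
if $p\geq2$.
There are $q!/\prod l_j!$ ordered partitions of $S$ with block sizes $l_j$.
For each of them $\prod e_j!\leq E!\prod l_j!/q!$, by \eqref{eqn:Multinomial}.
Finally, $\sum_{p\geq2}\binom{q-1}{p-1}(\frac2{15})^{p-1}=(\frac{17}{15})^{q-1}-1$, and $\frac7{18E}<\frac2{15}$ for $E\geq3$.
\end{proof}

\section{The Large Genus Expansion Uniformly in $N$}

\begin{thm}\label{thm:Uniform}
There are polynomials $P_0=1,P_1,P_2,\dots$, each in finitely many of the variables $p_2,p_3,\dots$, with the following property.
For every $N\geq0$ there is a constant $A_N$ such that
$$
\Bigl|\,C(\bd)-\frac1\pi\sum_{k=0}^{3N}\frac{P_k(p_2,p_3,\dots)}{X^k}\Bigr|\leq\frac{A_N}{g^{N+1}}
$$
for all $n\geq1$ and all primitive $\bd$.
\end{thm}

\begin{proof}
Each genus has finitely many primitive $\bd$, so we may assume that $g$ is large.
We have $n\leq3h/2$, so $X$ is comparable to $g$.
By Lemma \ref{lem:Balanced} the balanced necklaces contribute an exponentially small amount.

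Consider the necklaces with a dominant block and $S\neq\emptyset$.
All weights are at least $5$, so $E\geq(5q-2)/3$, that is, $q\leq(3J+2)/2$.
Vandermonde's identity gives
$$
\binom nq\beta(q+J)=\frac1{X-1}\binom nq\binom{X-2}{q+J}^{-1}\leq\frac1{X-1}\binom{h-2}J^{-1}.
$$
Also $(17/15)^{3/2}<1.21$.
By Lemma \ref{lem:Dominant}, the necklaces with $J\geq N$ contribute at most a constant times
$$
\frac1X\sum_{N\leq J\leq h/2-1}(J+1)\Bigl(\frac{1.21\,J}{h-2}\Bigr)^J=O(g^{-N-1}).
$$

The three necklaces with one block contribute
$$\frac4{\Gamma(X)}\int_0^\infty s^X\bigl(2r_+(s,s)-r_-(s,s)\bigr)\,d\omega(s).$$
By \eqref{eqn:Phi}, \eqref{eqn:RankOne} and \eqref{eqn:AiryKernel}, $r_\pm(s,s)$ have asymptotic expansions in $1/s$ that begin with $1/2s$.
So this contribution has an expansion in $1/X$ that begins with $1/\pi$.

Define the \emph{type} of a necklace with $S\neq\emptyset$ to be the state $\eps$ together with the list of the multisets of weights in the blocks of $S$.
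There are finitely many types with a given $E$.
For large $g$, the number of necklaces of a given type is a polynomial in the $p_d$ that is $O(n^q)$.
Their common value is $\Gamma(X)^{-1}\int s^{X-E}\Phi(s)\,d\omega(s)$, where $\Phi$ depends only on the type.

To expand $\Phi$, write $r_\pm(s,\cdot)=(1\pm L)^{-1}\frac1{s+\cdot}$ and use
$$
\Bigl|\frac1{s+\sigma}-\sum_{i<M}\frac{(-\sigma)^i}{s^{i+1}}\Bigr|\leq\frac{\sigma^M}{s^{M+1}}.
$$
This expands $r_\pm(s,\cdot)$ in powers of $1/s$ with coefficients in $\cH$.
The remainder is bounded by $s^{-M-1}(1-L)^{-1}\sigma^M$, and the integrals over the variables of $S$ converge for each term.
So $\Phi$ has an expansion in $s^{-2},s^{-3},\dots$, with remainders bounded by polynomials in $1/s$ for all $s>0$.
Hence the value has an expansion in $X^{-E-1},X^{-E-2},\dots$.

Define $P_k/\pi$ to be the coefficient of $X^{-k}$ in the sum of these expansions over the one-block necklaces and all types, each type being counted with its polynomial multiplicity.
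A type with $J<N$ has $q\leq2N$, so truncating it after $X^{-3N}$ costs $O(n^qX^{-3N-1})=O(g^{-N-1})$.
Each of the finitely many types with $J\geq N$ and $E<3N$ contributes $O(n^qX^{-q-J-1})=O(g^{-N-1})$ to the sum in the Theorem.
This completes the proof.
\end{proof}

Fixing all entries of $\bd$ but one shows that the $P_k$ are the coefficients of the expansions for fixed $n$ in \cite{EGGGL} and \cite[Theorem 3]{GYZ}, after a change of normalization.

\section{The Nesting Conjecture}

\subsection{Splitting off a $\tau_2$}

We will prove the following monotonicity.

\begin{thm}\label{thm:Splitting}
Let $(d_2,\dots,d_n)$ be primitive of genus $g\geq14$, with $d_2\geq3$. Then
$$
C(d_2,d_3,\dots,d_n)<C(2,d_2-1,d_3,\dots,d_n).
$$
\end{thm}

By the dilaton equation the left-hand side is $C(1,d_2,\dots,d_n)$.
So we compare the weights
$$
\mu=(5,\,2d_2-1,\,2d_3+1,\dots),\qquad\mu'=(3,\,2d_2+1,\,2d_3+1,\dots).
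$$
They have the same $n$, $h$ and $X$, with $2\leq n\leq3h/2$ and $X\geq28$.
Let $D$ be $\pi^2$ times the sum of the values of the necklaces of $\mu$, minus the same sum for $\mu'$.
We must show that $D>0$.
Our unit will be
$$B=\beta(1)=\frac1{(X-1)(X-2)},\qquad\text{for which}\qquad\frac1{X(X+1)}\geq0.864\,B.$$
All decimal constants are rounded in the safe direction.

The necklaces in which the labels $1$ and $2$ lie in the same block cancel, and we discard them.
So when there is a dominant block, $S$ contains $1$ or $2$.

The function $(n+h)^3/n$ is convex in $n$, and on $2\leq n\leq3h/2$ it is largest at $n=2$.
By Lemma \ref{lem:Balanced}, the balanced necklaces of $\mu$, and also those of $\mu'$, contribute at most
\begin{equation}\label{eqn:Step0}
13\,(h+2)^3(1.0102)^{3h/2}\binom h{h/2}^{-1}B\leq0.041\,B
\end{equation}
in absolute value. Here the coefficient decreases with $h$, and we have evaluated it at $h=26$.

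\subsection{Two bounds for the number of subsets}

Put $n'=n-1$ and $h'=h-2\geq24$, so that $X-3=n'+h'$.
Suppose that $S$ consists of one prescribed label and $l$ others.
Then $E=l+1+J$ with $J\leq h'/2$, and there are at most $\binom{n'}l$ such sets.
Put
$$
W(l,J):=\binom{n'}l\frac{\beta(E)}B=E\binom{n'}l\binom{n'+h'}{l+J}^{-1}.
$$
Vandermonde's identity gives
\begin{equation}\label{eqn:W1}
W(l,J)\leq(l+1+J)\binom{h'}J^{-1}.
\end{equation}
The right-hand side is nonincreasing in $J$ for $J\leq h'/2$.

For $J=1,2$ we need a better bound. With $y=n'/(n'+h'-J)$, estimating the falling factorials gives
$$
W(l,J)\leq\frac{E!}{l!}\,\frac{y^l(1-y)^J}{(h'-J)^J}\leq\frac{(l+J+1)!}{l!}\,\frac{l^lJ^J}{(l+J)^{l+J}(24-J)^J}.
$$
This yields the following upper bounds:
\begin{equation}\label{eqn:W2}
\begin{array}{c|cccccc}
(l,J)&(1,1)&(2,1)&(1,2)&(2,2)&(3,2)&(4,2)\\ \hline
W(l,J)&0.0653&0.0773&0.00735&0.00775&0.00857&0.00953
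\end{array}
\end{equation}
By \eqref{eqn:W1}, the last four entries also bound $W(l,J)$ for $3\leq J\leq h'/2$.

\subsection{The main term}

For signs $a,b\in\{+,-\}$ put
$$
[ab]_E=\frac1{\Gamma(X)}\iint s^Es'^{\,X-E}\,r_a(s,s')\,r_b(s,s')\,e^{-s-s'}ds\,ds'\geq0 .
$$
If $S$ is a single block, the definition of $v$ gives the following values of $\pi^2v$:
\begin{equation}\label{eqn:TwoBlocks}
\begin{array}{c|ccc}
\mu(S)&\eps=0&\eps=1&\eps=2\\ \hline
3&-[++]_1&-[--]_1&-[++]_1\\
5&-[++]_1&[+-]_2&[+-]_2\\
7&[+-]_2&[+-]_2&-[++]_3\\
8&-[++]_2&[+-]_3&[+-]_3\\
10&[+-]_3&[+-]_3&-[++]_4
\end{array}
\end{equation}

\begin{lem}\label{lem:Step1}
The necklaces with $|S|=1$ contribute at least $1.03\,B$ to $D$.
\end{lem}

\begin{proof}
The set $S=\{1\}$ contributes $[++]_1+[--]_1+2[+-]_2$.
We will use
$$
\frac1{\Gamma(X)}\iint\frac{s\,s'^{\,X-1}}{(s+s')^2}e^{-s-s'}=\frac1{X(X+1)},\quad
\frac1{\Gamma(X)}\iint\frac{s\,s'^{\,X-2}}{(s+s')^2}e^{-s-s'}=\frac1{X(X-1)^2}.
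$$

Suppose that $d_2\geq4$.
From $r_++r_-\geq2/(s+s')$ we get
$$[++]_1+[--]_1\geq\frac2{X(X+1)}\geq1.72\,B.$$
For $S=\{2\}$, the only necklaces with $E\leq2$ are those of $\mu$ when $2d_2-1=7$, and they contribute positively.
At most six others remain.
By Lemma \ref{lem:Dominant} and \eqref{eqn:W1}, they cost at most $6\cdot1.03\cdot\frac{17}{15}\cdot\frac3{276}B<0.08\,B$.

Suppose that $d_2=3$.
Then $S=\{2\}$ contributes $-[++]_1+[++]_3$, so the total is at least $[--]_1$.
We use the lower bound in \eqref{eqn:KernelBound}.
Both $\vp_-(s)^2$ and $(s+s')^{-2}$ decrease in $s$.
So by Chebyshev's integral inequality for the probability measure $se^{-s}ds$, the factor $\vp_-(s)^2$ may be replaced by its mean.
By Lemma \ref{lem:Dispersion} this mean is at least
$$
\Bigl(\int_0^\infty s\,\vp_-(s)e^{-s}ds\Bigr)^2=\Bigl(\frac{455\pi}{1296}\Bigr)^2>1.216 .
$$
The same Lemma gives $\vp_+=1-L\vp_+\geq1-5/(36s')$, hence $\vp_+(s')^2\geq1-5/(18s')$. Therefore
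$$
[--]_1\geq\frac{1.216}{X(X+1)}\Bigl(1-\frac5{18}\cdot\frac{X+1}{(X-1)^2}\Bigr)\geq\frac{1.2}{X(X+1)}\geq1.03\,B.\qedhere
$$
\end{proof}

\subsection{Terms of excess at most one}

\begin{lem}\label{lem:Step2}
The necklaces with $|S|\geq2$ and $J\leq1$ contribute at least $-1.03\cdot0.278\,B$ to $D$.
\end{lem}

\begin{proof}
For $\mu$ the set $S$ must have weights $(5,5)$, and then $E=3$ for two states.
For $\mu'$ its weights must be one of the following:
\begin{itemize}
\item $(3,5)$, with $E=2$ for one state and $E=3$ for two states;
\item $(3,7)$, with $E=3$ for two states;
\item $(3,5,5)$, with $E=4$ for two states.
\end{itemize}

Let $i\geq3$ have weight $5$, and let $S=\{1,i\}$.
By \eqref{eqn:TwoBlocks}, the two-block necklaces with $J\leq1$ contribute
$$2[+-]_3-\bigl(2[+-]_3-[++]_2\bigr)=[++]_2 .$$
There are two three-block necklaces of $\mu'$ with $E=2$.
All their states are $0$ or $2$, and each has
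$$
\pi^2v=\frac{4\pi^2}{\Gamma(X)}\int s^{X-2}\bigl\langle\chi_s,\,L(1+L)^{-1}\chi_s\bigr\rangle_{L^2(\omega)}\,d\omega(s),
\qquad\chi_s(\sigma)=\sigma\,r_+(s,\sigma).
$$
As $\|L\|\leq1/2$, we have $L(1+L)^{-1}\leq1/3$, so this is at most $\frac13[++]_2$.
Together these necklaces thus contribute a nonnegative amount.
So do the two-block necklaces of $\mu$ with $S=\{2,i\}$ and $J\leq1$.

Let $xn'$ be the number of labels of weight $5$ in $\mu'$.
We bound the remaining necklaces by Lemma \ref{lem:Dominant}, in units of $1.03\,B$.
\begin{itemize}
\item The three-block necklaces with $E=3$ involve at most $3n'$ sets: those containing $1$ for $\mu$ and for $\mu'$, and those containing $2$ for $\mu$. They cost at most $6\cdot\frac2{15}W(1,1)\leq0.0523$.
\item The two-block necklaces of $\mu'$ with weights $(3,7)$ cost at most $2\cdot\frac{17}{15}(1-x)W(1,1)\leq0.149\,(1-x)$.
\item The necklaces of $\mu'$ with weights $(3,5,5)$ cost at most $2(\frac{17}{15})^3x\,W(2,1)\leq0.2251\,x$.
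\end{itemize}
The sum is less than $0.278$.
\end{proof}

\subsection{Terms of excess at least two}

\begin{lem}\label{lem:Step3}
The necklaces with $|S|\geq2$ and $J\geq2$ contribute at most $1.03\cdot0.555\,B$ to $D$ in absolute value.
\end{lem}

\begin{proof}
We divide them into four families.
In each family $S$ has a prescribed label of weight at least $w$, and $l\geq1$ further labels of weight at least $5$:
$$
\begin{array}{c|cccc}
\text{family}&\mu',\ 1\in S&\mu,\ 1\in S&\mu,\ 1\notin S&\mu',\ 1\notin S\\ \hline
w&3&5&5&7
\end{array}
$$
For given $l$ and $\eps$ we have $J\geq J_0:=\lfloor(w-3+2l+\eps)/3\rfloor$.
By Lemma \ref{lem:Dominant}, a triple (family, $l$, $\eps$) costs at most
$$
\Bigl(\frac{17}{15}\Bigr)^{l+1}\max\bigl\{W(l,J):\max(2,J_0)\leq J\leq h'/2\bigr\}
$$
in units of $1.03\,B$, and it costs nothing if $J_0>h'/2$.

The triples with $J_0\leq2$ are those with $2l+\eps\leq11-w$.
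There are $12,10,5,1$ of them for $l=1,2,3,4$.
By \eqref{eqn:W2} they cost less than
$$0.1133+0.1129+0.0707+0.0179<0.315.$$

For $J_0\geq3$ we use \eqref{eqn:W1}.
Replacing $l$ by $l+(w-3)/2$ shows that the resulting bound for each family is at most the bound for $w=3$, which is
$$
\sum_{J\geq3}\ \sum_{\lfloor(2l+\eps)/3\rfloor=J}\Bigl(\frac{17}{15}\Bigr)^{l+1}(l+1+J)\binom{\max(24,2J)}J^{-1}.
$$
For odd $J$, the inner sum has $l=(3J\pm1)/2$, each twice.
For even $J$, it has $l=3J/2$ three times and $l=3J/2\pm1$ once each.
For $J=3,4,5,6$ it is less than $0.0337$, $0.0126$, $0.0037$, $0.0021$, and for each $7\leq J\leq12$ it is less than $0.001$.
For $J\geq13$ it is at most
$$5\Bigl(\frac{17}{15}\Bigr)^{3J/2+2}\Bigl(\frac{5J}2+2\Bigr)\binom{2J}J^{-1}.$$
This is less than $0.0003$ at $J=13$ and decreases by a factor of more than $2$ at each step.
So the double sum is less than $0.06$, and the total cost is less than $0.315+4\cdot0.06=0.555$.
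\end{proof}

\subsection{Conclusion}

Combining \eqref{eqn:Step0} with Lemmas \ref{lem:Step1}, \ref{lem:Step2} and \ref{lem:Step3}, we get
$$
D\geq\bigl(1.03-1.03\,(0.278+0.555)-2\cdot0.041\bigr)B>0.08\,B .
$$
This proves Theorem \ref{thm:Splitting}.

\begin{cor}\label{cor:Nesting}
For $g\geq14$ the upper bound in \eqref{eqn:Nesting} holds whenever all $d_i\geq1$.
Equality holds exactly when every $d_i$ is $1$ or $2$.
\end{cor}

\begin{proof}
Remove the entries equal to $1$ by the dilaton equation.
As long as some entry is at least $3$, Theorem \ref{thm:Splitting} gives a longer primitive sequence of the same genus with a larger value of $C$.
The process ends at $(2,\dots,2)$.
\end{proof}

The lower bound in \eqref{eqn:Nesting} holds for all $g$ by \cite[Lemma 2]{GYZ}.
For $2\leq g\leq13$ the upper bound is the finite computation reported in \cite[\S1]{GYZ}, which we have not repeated.
Together with these two results, Corollary \ref{cor:Nesting} settles the nesting conjecture.

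\end{document}
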